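\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\Ent}{\mathop{\rm Ent}\nolimits}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\ind}{\mathbf 1}

\title{Entropic chaos for the deterministic hard-sphere gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Newtonian hard spheres of diameter $\e$ in the Boltzmann--Grad limit, for as long as the Boltzmann equation has a solution with Gaussian bounds. We prove that the law of the whole system becomes entropically chaotic when the positions are averaged, at the observation time only, over cubes of side $\sigma$ with $\e\ll\sigma\ll1$. The coarse-grained Gibbs entropy per particle converges to the Boltzmann entropy, and the discarded information converges to the entropy production. The condition $\sigma\gg\e$ is sharp.
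\end{abstract}

\maketitle

\section{Introduction}

The $H$-theorem concerns the one-particle density, and it is natural to ask whether it can be obtained from the entropy of the particle system. Kac \cite{Kac} raised this question for his stochastic model, and it was made precise through the notion of entropic chaos in \cite{CCLLV}. Entropic chaos was shown to propagate by Mischler and Mouhot \cite{MM}, and by a variational method by Erbar \cite{Er}. Basile, Benedetto and Orrieri \cite{BBO} removed the moment assumptions for the hard-sphere kernel, and pointed to the space non-homogeneous equation as the next challenge. All these works concern a homogeneous random dynamics, which dissipates entropy already at the microscopic level.

For Newtonian particles the $N$-particle entropy is constant, so the literal analogue of these results is false. Gibbs and the Ehrenfests \cite{Eh} proposed to recover the second law by averaging the $N$-particle density over small cells. The Boltzmann equation has since been derived from hard spheres by Lanford \cite{La} for short times, and by Deng, Hani and Ma \cite{DHM1,DHM2} for long times. These theorems concern marginals of at most logarithmic order, which do not determine the entropy of the whole system. The entropy production is commonly interpreted as information transferred to correlations \cite{Ba,BGSS3}, and the structure of these correlations is studied in \cite{PS,BGSS1,De}. To our knowledge, this interpretation has not been proved as an identity between entropies, even for short times.

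In this work we prove that identity for the deterministic and non-homogeneous gas, on the whole time interval covered by \cite{DHM2}. At the observation time we forget where each particle lies inside a cube of side $\sigma$, and we keep the velocities exactly. If $\e\ll\sigma\ll1$, the resulting law is entropically chaotic. If $\sigma=O(\e)$ and the gas is not in local equilibrium, it is not. Thus all the entropy produced by the Boltzmann equation is stored at the scale of the diameter and below.

The main object of the proof is the conditional intensity of one particle given the exact state of all the others. It is computed by inserting a particle and running the dynamics backward. We show that the insertion disturbs only a bounded number of particles. The intensity is then a local function of the initial configuration, and it averages out on every scale larger than $\e$. The obstacle at long times is that a small exceptional set of particles could start a macroscopic chain of collisions. We exclude this by a bound on the conditional density that holds simultaneously in all space-time cells of size $\e$. From \cite{DHM2} we use only the convergence of the one-particle density, and we borrow the idea of cutting time into layers.

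We treat three dimensions and the standard grand canonical initial state, and we obtain no rate. The extension to arbitrary entropically chaotic initial laws, as in \cite{BBO}, is not addressed here.

Section 2 contains the setting and the main theorem. Section 3 collects the geometric estimates. In Section 4 we propagate locality in time, and in Section 5 we deduce the convergence of the entropy.

\section{Coarse-grained entropy of the hard-sphere gas}

\subsection*{The Boltzmann equation}
Let $X=\bb T^3\times\bb R^3$ and let $f_0$ be a probability density on $X$. We consider a solution $f$ on $[0,T]$ of
\[
(\partial_t+v\cdot\nabla_x)f=\int_{\bb R^3}\int_{S^2}((v-v_*)\cdot\nu)_+\,(f'f_*'-ff_*)\de\nu\de v_* .
\]
We assume that, for some constants $C,\beta>0$ and all $t\le T$,
\begin{equation}\label{ass}
f_0\ge C^{-1}e^{-C|v|^2},\qquad f_t+|\nabla_xf_0|\le G(v):=Ce^{-\beta|v|^2}.
\end{equation}
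The collision frequency is then at most $C(1+|v|)$, so $f_t$ also has a Gaussian lower bound. Moreover $f\in C([0,T];L^1)$, mass and energy are conserved, and
\[
\Ent(f_0|M)-\Ent(f_t|M)=\int_0^tD(f_s)\de s .
\]
Here $M=M(v)$ is any Maxwellian probability density, $\Ent$ is the relative entropy, and $D$ is the entropy production integrated over $\bb T^3$.

\subsection*{The particle system}
Set $\mu=\e^{-2}$. A configuration is a finite subset $Z$ of $X$. The reference measure on configurations is
\[
\de Z=\sum_{n\geq 0}\frac{\mu^n}{n!}\de z_1\cdots\de z_n .
\]
The \emph{weight} of $Z$ is $W(Z)=\sum_{(x,v)\in Z}(1+|v|^2)$. For a probability density $g$, let $\Pi_g$ be the Poisson law of intensity $\mu g$.

Let $P_0$ be $\Pi_{f_0}$ conditioned on all distances being larger than $\e$. Let $Z_t$ be the hard-sphere evolution of $Z_0\sim P_0$, and let $P_t$ be its law. The flow is defined almost everywhere and preserves $\de Z$ and $W$. We denote by $\mu f^\e_t$ the intensity of $Z_t$. Under \eqref{ass}, Theorem 1 of \cite{DHM2} gives
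\begin{equation}\label{dhm}
\sup_{t\le T}\|f^\e_t-f_t\|_{L^1}\longrightarrow0\qquad\text{as }\e\to0 .
\end{equation}
By conservation of energy, for each $t$ this also holds in $L^1$ with weight $1+|v|^2$.

Divide $\bb T^3$ into cubes of side $\sigma=\sigma(\e)$, with $1/\sigma\in\bb N$. Let $Y$ be obtained from $Z_t$ by moving each particle, independently, to a uniform position in its cube. Its law $P_t^\sigma$ is the average of $P_t$ over products of cubes. Liouville's theorem and the chain rule give the microscopic entropy balance
\begin{equation}\label{bal}
\Ent(P^\sigma_t|\Pi_M)+\Ent(P_t|P_t^\sigma)=\Ent(P_0|\Pi_M).
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{ass}. Let $t\in[0,T]$ and let $\sigma\to0$ as $\e\to0$.
\begin{enumerate}
\item[(i)] If $\sigma/\e\to\infty$, then $\mu^{-1}\Ent(P_t^\sigma|\Pi_{f_t})\to0$. Moreover
\[
\frac1\mu\Ent(P_t^\sigma|\Pi_M)\to\Ent(f_t|M),\qquad
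\frac1\mu\Ent(P_t|P_t^\sigma)\to\int_0^tD(f_s)\de s .
\]
\item[(ii)] If $\sigma/\e$ is bounded, $t>0$ and $D(f_t)>0$, then
\[
\liminf_{\e\to0}\mu^{-1}\Ent(P_t^\sigma|\Pi_{f_t})>0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If $f_0$ does not depend on $x$ and lies between two Gaussians, then \eqref{ass} holds for every $T$ by \cite{GPV}. In this case (i) is the Newtonian counterpart, for all times, of the propagation of entropic chaos for Kac's walk. Note also that for $\e\ll\sigma\ll\e^{2/3}$ almost all cubes are empty, so (i) is not a law of large numbers for occupation numbers.
\end{remark}

\subsection*{Conditional intensities}
Let $p_t$ be the density of $P_t$. Set
\[
\Lambda_t(A|Z)=\frac{p_t(Z\cup A)}{p_t(Z)},\qquad \lambda_t(z|Z)=\Lambda_t(\{z\}|Z).
\]
Since $f_0>0$, a change of variables gives the Georgii--Nguyen--Zessin formula
\begin{equation}\label{gnz}
\bb E\sum_{A\subset Z_t}h(A,Z_t\setminus A)=\bb E\int\Lambda_t(A|Z_t)\,h(A,Z_t)\de A .
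\end{equation}
In particular $\bb E\lambda_t(z|Z_t)=f^\e_t(z)$.

The $n$-point correlation function of $P_0$ is at most $\prod_i\mu f_0(z_i)$. At non-overlapping points it is at least $1-Cn\e$ times this product. By \cite{GK} we can realize $Z_0\subset\bar Z$ with $\bar Z\sim\Pi_{f_0}$, and then $\bb E|\bar Z\setminus Z_0|=O(\e\mu)$. Integrating the one-point bound in the activity shows that the conditioning event has probability $e^{-o(\mu)}$.

Call $\phi$ \emph{Lipschitz} if $|\phi(Z)-\phi(Z')|\le|Z\triangle Z'|$. For such $\phi$, by \cite{Wu},
\begin{equation}\label{conc}
\log\Pi_g\big(e^{\theta(\phi-\Pi_g\phi)}\big)\le C\theta^2\mu,\qquad|\theta|\le1 .
\end{equation}
Apply this to the distance from a set $\mc A$ with $\Pi_g(\mc A)\ge1/2$. The distance has mean $O(\sqrt\mu)$, and for fixed $\kappa>0$ it exceeds $\kappa\mu$ with probability at most $e^{-c_\kappa\mu}$.

\section{Collision networks}

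A \emph{line} is a free trajectory. We identify a point of $X$, given at a specified time, with the line through it. A \emph{meeting} of two lines is a maximal time interval during which two given lifts to $\bb R^3$ are within distance $\e$. The collision rule, applied at the entry time and at the exit time, produces four new lines, called the \emph{offspring} of the meeting. Forward collisions use the entry and backward collisions use the exit.

\begin{definition}
Start from finitely many lines, the \emph{seeds}, and a time interval $I\subset[0,T]$. Repeatedly choose two lines already present and a meeting of theirs that intersects $I$. Add this meeting as a \emph{vertex}, \emph{generated} by the two lines, and add its offspring. These six lines are \emph{incident} to the vertex. Lines are labelled by their derivation. We never choose two lines incident to an earlier vertex with the same lifts as at that vertex.

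The result is a \emph{$K$-network over $I$} if it has at most $K$ vertices and its incidence graph is connected. It is a \emph{tree} if this graph is a tree, in which case it lifts to $\bb R^3$.

A network is \emph{defective} if it is not a tree, or if two of its lifted lines, one of them translated by some $m\in\bb Z^3$, come within $\sqrt\e$ during $[0,T]$. For lines incident to a common vertex, $m=0$ is excluded.
\end{definition}

The union of two networks with a common seed is a network. By \cite{BFK}, the number of collisions of $n$ hard spheres in $\bb R^3$ is bounded in terms of $n$. On the torus, with bounded speeds and times, we can lift the motion over short time intervals. Hence a connected evolution of boundedly many particles with bounded speeds is contained in a network with boundedly many vertices.

\begin{lemma}\label{net}
Let $Z$ be a point process whose correlation functions are bounded by those of a Poisson process of intensity $C\mu G$. Fix $K$ and $R$, and consider $K$-networks over $I$ with seeds in $Z$.
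\begin{enumerate}
\item[(a)] Their expected number is $O(\mu)$. The defective ones contribute $o(\mu)$. Those with a seed faster than $R'$ contribute at most $\mu$ times a quantity that vanishes as $R'\to\infty$.
\item[(b)] If one extra seed $z$ of speed at most $R$ is prescribed, the same holds with $\mu$ replaced by $1$, uniformly in $z$.
\item[(c)] Prescribe two extra seeds of speed at most $R$ which stay at distance at least $r$ during $I$, where $r/\e\to\infty$. The expected number of networks containing both is $o(1)$, uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many combinatorial types. A vertex joining two components restricts their relative translation to a volume $O(\e^2)$, which compensates one factor $\mu$. A vertex inside a component leaves boundedly many choices. The constants are polynomial in the speeds. This proves the $O(\cdot)$ bounds and the tail bounds, and allows us to assume bounded speeds. When the first vertex inside a component is created, that component is a defective tree, and later vertices only contribute a bounded factor. It therefore suffices to consider trees.

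Meetings already under way at the left end of $I$ contribute $O(\e^3)$ in place of $O(\e^2)$, and we neglect them. A tree is then parametrized by the velocities of the seeds, the position of one seed, and an entry time $s$ and a normal $\nu$ for each vertex. Each vertex carries the measure $\e^2(u\cdot\nu)_+\de s\de\nu$, where $u$ is the relative velocity. The velocities of all lines depend only on the seed velocities and the normals. Defects are invariant under a common translation or boost. So for (a) and (b) we must show that the defective parameters have vanishing Lebesgue measure.

If a line $y$ generates a vertex, call \emph{branch} the part of the tree beyond that vertex, as seen from $y$. We can rotate the branch about $y$ in the rest frame of $y$, and we can slide it in space-time along $y$. Both operations preserve Lebesgue measure on the parameters and leave the other lines unchanged. Suppose that $\ell$ and $\ell'$ have no common vertex. The path between them contains a line $y$ with two vertices on the path, and $y$ generates at least one of these. Hence one of the two lines, say $\ell$, lies in a branch of $y$, and $\ell'$ does not.

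The six lines at a vertex almost surely have distinct velocities. By rotation and induction on the length of the path, so do any two lines. We may thus assume that the speeds of $\ell,\ell'$ relative to $y$ are bounded below. Let $q(s)$ and $q'(s)$ be the positions of $\ell$ and $\ell'+m$ relative to $y$, and let $\rho\ll r$. For a uniform rotation $O$, a time mesh of step $\rho$ gives
\begin{equation}\label{rot}
\bb P\big(\exists s:\ |q(s)|\ge r,\ |Oq(s)-q'(s)|\le\rho\big)\le C\int_{|q(s)|\ge r/2}\frac{\rho}{|q(s)|^2}\de s\le \frac{C\rho}{r}.
\end{equation}
An approach with $|q(s)|<r$ requires $|q'(s)|<2r$. Each of these two inequalities holds on a time interval of length $O(r)$. Sliding moves the first interval and not the second, so this case has measure $O(r)$. We take $\rho=\sqrt\e$ and $r=\e^{1/4}$.

If two lines have a common vertex and $m\ne0$, their relative velocity must point within $O(\sqrt\e)$ of the direction of $\pm m$. By a global rotation this has vanishing measure.

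For (c) we may assume $r\to0$. Consider the first vertex that joins the components of the two seeds $z,z'$. By (b) we may assume that both components are trees. The vertex is a meeting of a line $\ell$ of the first with a line $\ell'$ of the second, and by symmetry we may assume $\ell\ne z$. Use the branch of $y=z$ containing $\ell$, and apply \eqref{rot} with $\rho=\e$ and radius $r/2$. In the remaining case $\ell'$ comes closer than $r$ to $z$, so $\ell'\ne z'$. By rotation about $z'$, the velocity of $\ell'$ is close to that of $z$ only on a set of uniformly small measure. We conclude by sliding.
\end{proof}

Let $d(p)$ be the number of $K$-networks with seed $p$. Then $\sum_pd(p)^2$ is at most $C_K$ times the number of $2K$-networks. Hence, for every $B\subset Z$,
\begin{equation}\label{cs}
\#\{K\text{-networks with a seed in }B\}\le C_K\big(|B|\cdot\#\{2K\text{-networks}\}\big)^{1/2}.
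\end{equation}

\subsection*{Local functions}
Fix $t$. Let $N_K(z;Z)$ be the set of points of $Z$ that are seeds of some $K$-network over $[0,t]$ which contains $z$ and has its seeds in $Z\cup\{z\}$. A function $F(z,Z)$ is \emph{$K$-local} if it depends only on $z$ and $N_K(z;Z)$. Comparing the expected numbers of networks shows that $N_K(z;Z_0)=N_K(z;\bar Z)$ with probability $1-o(1)$, uniformly for bounded speeds.

Let $F$ be $K$-local and bounded uniformly in $\e$. Let $a_1,\dots,a_n$ have bounded speeds and mutual distances $\gg\e$ during $[0,t]$. Then, uniformly,
\begin{equation}\label{fac}
\bb E\prod_iF(a_i,\bar Z)=\prod_i\bb EF(a_i,\bar Z)+o(1).
\end{equation}
Indeed, adding a point $p$ changes $F(z,\cdot)$ only if $p$ then belongs to $N_K(z;\cdot)$. We apply the covariance identity \cite[Theorem 20.2]{LP} and the Mecke formula. They bound the covariance of one factor with the product of the others by $C$ times the expected number of $2K$-networks containing two of the $a_i$, in a Poisson process of at most double intensity. This is $o(1)$ by Lemma \ref{net}(c).

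We also need stability under adversarial changes of $Z$. A \emph{chain} from $z=y_0$ in a tree is a sequence of vertices, the $j$-th of which is generated by $y_{j-1}$ and another line $\ell_j$. At each vertex we choose the entry or the exit time $s_j$, with normal $\nu_j$, and one of the two offspring $y_j$ produced at that time. Let $u_j$ be the velocity of $y_{j-1}$ relative to $\ell_j$, and let $u_j'=u_j-2(u_j\cdot\nu_j)\nu_j$.

We say that $z$ is \emph{$\eta$-regular} for $Z$ if all the networks in the definition of $N_K(z;Z)$ are trees with speeds below $1/\eta$, and all their chains from $z$ satisfy
\begin{equation}\label{reg}
s_1<t-\eta,\qquad|s_{j+1}-s_j|>\eta,\qquad|u_j\cdot\nu_j|>\eta,\qquad|u_{j+1}\cdot u_j'|>\eta .
\end{equation}
These conditions hold for some $\eta>0$ at almost every parameter. For the last one, boost the subtree of $\ell_{j+1}$. Hence, uniformly for bounded speeds,
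\begin{equation}\label{irr}
\lim_{\eta\to0}\limsup_{\e\to0}\bb P(z\text{ is not $\eta$-regular for }\bar Z)=0 .
\end{equation}

\begin{lemma}\label{source}
Fix $s_0\in[t,T]$ and $x_0\in\bb T^3$, and let $z_v$ be the line of velocity $v$ through $(s_0,x_0)$. Suppose that $Z$ and $Z'$ each have at most $L\mu$ $2K$-networks, and that $|Z\triangle Z'|\le\kappa\mu$. Consider the $v$ for which $z_v$ is $\eta$-regular for both $Z$ and $Z'$, while $N_K(z_v;Z)\ne N_K(z_v;Z')$. They form a set of Lebesgue measure at most $C(K,L,\eta)\sqrt\kappa$.
\end{lemma}

\begin{proof}
Fix lines $\ell_1,\dots,\ell_m$. We claim that the $v$ producing a chain with these lines, subject to \eqref{reg} and the speed bound, have measure at most $C\e^{2m}$.

Fix the lifts and the other discrete choices, of which there are boundedly many. The pair $(s_1,\nu_1)$ determines $v$, and $\de v\le C\e^2\de s_1\de\nu_1$. Keep $s_1$ fixed and vary $\nu_1$. Writing $v_j$ for the velocity of $y_j$, we show by induction that
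\begin{equation}\label{cone}
|\de s_j|+|\de v_{j-1}|\le C\e|\de\nu_j| .
\end{equation}
This is clear for $j=1$. The velocity $v_j$ equals the mean velocity of $y_{j-1}$ and $\ell_j$ plus or minus $u'_j/2$. So \eqref{cone} gives $\de v_j=\tau_j+O(\e)|\de\nu_j|$, where $\tau_j\perp u_j'$ and $|\tau_j|\ge\eta|\de\nu_j|$. At time $s_j$ the line $y_j$ is at the position of $\ell_j$, shifted by $0$ or $\e\nu_j$. Differentiating the contact condition with $\ell_{j+1}$ therefore gives
\[
(s_{j+1}-s_j)\tau_j+u_{j+1}\de s_{j+1}=\e\de\nu_{j+1}+O(\e)|\de\nu_j| .
\]
Take the scalar product with $u_j'$ and use \eqref{reg}. This bounds $|\de s_{j+1}|$, and then $|\tau_j|$, by $C\e(|\de\nu_{j+1}|+|\de\nu_j|)$. Hence $|\de\nu_j|\le C\e|\de\nu_{j+1}|$, and \eqref{cone} holds for $j+1$.

The map $\nu_1\mapsto\nu_m$ thus has Jacobian at least $(C\e)^{-2(m-1)}$. It is a semi-algebraic local diffeomorphism of bounded complexity, so its fibres have bounded cardinality. The area formula proves the claim.

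If the two sets $N_K$ differ, then in one of the configurations a tree joins $z_v$ to a seed $p\in Z\triangle Z'$. Follow the path from $z_v$ to $p$ until it first leaves a vertex through a generating line. This gives a chain of length $m\le K$. Its lines $\ell_j$ belong to $K$-networks of that configuration alone, and $\ell_m$ belongs to one containing $p$. By \eqref{cs} there are at most $(CL\mu)^{m-1}C\sqrt\kappa\,\mu$ choices for these lines, and the claim concludes the proof.
\end{proof}

\subsection*{Clusters}
Let $J$ be a time interval of length $\delta$. The \emph{clusters} on $J$ are the connected components of the graph of collisions during $J$. Let $\mc C$ be the set of configurations whose isolated evolution on $J$ is connected.

Consider two isolated evolutions, of weights $W$ and $W'$. The translations of the second one for which the first contact occurs in $\de s$ have volume at most
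\begin{equation}\label{tube}
\pi\e^2WW'\de s .
\end{equation}
The next bound is the standard tree estimate, in the form used in \cite{BGSS2}.

\begin{lemma}\label{clu}
Let $\theta=\beta/4$. If $\delta$ is small enough, depending only on $G$, then for $j\geq 1$
\[
\int_{\mc C,\ |A|\ge j}e^{\theta W(A)}\prod_{a\in A}2G(a)\de A\le C\mu\,(C\delta)^{j-1}.
\]
\end{lemma}

\begin{proof}
Let $w_i$ be the initial weights of $n$ particles. Integrate over the relative translations of the components in the order in which they merge, using \eqref{tube}. By the weighted Cayley formula, the positions have measure at most $(\pi\e^2\delta)^{n-1}W^{n-2}\prod_iw_i$. Finally, $W^{n-2}/n!\le\theta^{2-n}e^{\theta W}$.
\end{proof}

\section{Propagation of locality}

Run two configurations $Z$ and $Z\cup A$ backward from time $t$ to time $0$. The particles of $A$ are \emph{disturbed} from the outset. Another particle becomes disturbed, and stays so, when it collides with a disturbed particle in either evolution. Undisturbed particles move in the same way in both evolutions. Therefore $\Lambda_t(A|Z)$ is the ratio of the products of $f_0$ over the initial points of the disturbed particles in the two evolutions.

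Let $k_t(A|Z)$ be the number of collisions, in the two evolutions, that involve a disturbed particle. Set $k_t=\infty$ if $Z\cup A$ has an overlap.

We add an independent Poisson process of \emph{probes}, of intensity $\mu G$. Probes are lines that may serve as seeds but take no part in the dynamics. We write $k_t(z)=k_t(\{z\}|Z_t)$ for a probe, and $k_t(z)=k_t(\{z\}|Z_t\setminus\{z\})$ for a particle. We use three elementary facts.

\smallskip
\noindent(D1) If $k_t(z)\le K$, the disturbed trajectories lie on lines of a $K$-network over $[0,t]$ that contains $z$. Its seeds are the true initial points of the disturbed particles, together with $z$ if $z$ is a probe. To build it, add the counted collisions of the true evolution forward in time, and then those of the other evolution backward in time.

\smallskip
\noindent(D2) Suppose that several points are all added, or all removed. Suppose also that trajectories disturbed by different points never come within $\e$ of each other during $[0,t]$. Then the separate modifications superpose to a hard-sphere evolution. So $k_t$ is additive and $\Lambda_t$ is multiplicative.

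\smallskip
\noindent(D3) Compare $Z\cup A$ directly with $Z\cup A'$, regarding $A$ and $A'$ as disturbed. The number of counted collisions is at most $k_t(A|Z)+k_t(A'|Z)$. Indeed, by induction backward in time, each of them is counted in one of the two comparisons with $Z$.

\smallskip
The \emph{backward cluster} of a particle at time $t$ consists of the collisions that can be reached from it along a path of decreasing times. Its size is at most $k_t(z)$. Adding $A$ to $Z$ increases the size of the backward cluster of a particle of $Z$ by at most $k_t(A|Z)$. We call a particle \emph{$K$-simple} if its speed and the size of its backward cluster are at most $K$.

A random quantity that depends on a parameter $K$ is \emph{rare} if
\[
\lim_{K\to\infty}\limsup_{\e\to0}\mu^{-1}\bb E(\,\cdot\,)=0 .
\]
By the weighted form of \eqref{dhm}, a rare set of particles has rare weight.

\begin{proposition}\label{loc}
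There is $\delta_0>0$ such that the following statements hold for every $t\le T$.
\begin{enumerate}
\item[(L1)] For each $\eta>0$ there are $K$ and a $K$-local rule with the following property. For small $\e$, the rule gives the true trajectory on $[0,t]$ of all but $\eta\mu$ particles, in mean.
\item[(L2)] The number of particles and probes with $k_t(z)>K$ is rare.
\item[(L3)] Let $J=[t,t+\delta]\subset[0,T]$ with $\delta\le\delta_0$. The total weight $g_n$ of the clusters on $J$ with more than $n$ particles is rare as $n\to\infty$.
\end{enumerate}
\end{proposition}

Statements (L1) and (L2) are clear at $t=0$. From now on we assume them at time $t$. We shall deduce (L3), and then (L1) and (L2) at time $t+\delta$. Note that (L2) makes the number of particles that are not $K$-simple rare.

\begin{lemma}\label{F}
Given $R$ and $\eta\in(0,1)$, there are $K$, $M_0\geq 1$ and a $K$-local function $0\le F\le M_0$, vanishing for $|v|>R$, such that for small $\e$
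\begin{gather*}
\bb EF(z,\bar Z)\le(1+\eta)f_t(z)\quad\text{for every }z,\\
\int_{|v|\le R}\bb P\big(F(z,Z_0)\ne\lambda_t(z|Z_t)\big)\de z\le\eta .
\end{gather*}
\end{lemma}

\begin{proof}
By (L2) and (D1), outside a set of small measure the particles disturbed by $z$ lie in $N_{K_1}(z;Z_0)$. Their modified motion, and hence $\lambda_t(z|Z_t)$, can be computed from $z$ and the true trajectories of the particles in this set. Choose in (L1) a rule so accurate that, by \eqref{cs}, few probes have a wrongly predicted particle in $N_{K_1}$. We obtain a local function $F_0$ that equals $\lambda_t$ outside a set of $\bb P\otimes\de z$ measure $\eta'$ in $\{|v|\le R\}$, where $\eta'$ is arbitrarily small.

Since $\int\bb P(\lambda_t>M_0)\de z\le1/M_0$, we can fix $M_0$ before $\eta'$ and put $F_1=F_0\wedge M_0$. By \eqref{dhm},
\[
\int_{|v|\le R}\big(\bb EF_1(z,\bar Z)-f_t(z)\big)_+\de z\le M_0\eta'+o(1).
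\]
Set $F=0$ on the deterministic set where $\bb EF_1>(1+\eta)f_t$ or $|v|>R$, and $F=F_1$ elsewhere. Since $f_t$ is bounded below on $\{|v|\le R\}$, the part of this set in $\{|v|\le R\}$ has small measure.
\end{proof}

Fix $k$ and $K$. Let $\mathsf m$ be the restriction of $\mu^{-1}\de S$ to the configurations $S$ with speeds at most $K$ that are the seed set of a $k$-network over $J$. By Lemma \ref{net}, $\mathsf m$ has bounded mass.

\begin{lemma}\label{ins}
Let $A$ be a set of distinct lines of such a network. The marginal of each line is bounded by a constant times Lebesgue measure on a bounded set of velocities. Outside a set of $\mathsf m$-measure $o(1)$, the lines stay at mutual distance at least $\sqrt\e$ during $[0,t]$. For each $\eta>0$ there is $K'$ such that
\[
k_t(A|Z_t)\le K',\qquad\Lambda_t(A|Z_t)=\prod_{a\in A}\lambda_t(a|Z_t)
\]
outside a set of $\mathsf m\otimes P_t$ measure $\eta+o(1)$.
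\end{lemma}

\begin{proof}
The first claim follows from invariance under translations and boosts. For lines without a common vertex, the second claim is Lemma \ref{net}(a). Lines with a common vertex have distinct velocities, so they are close only near the time of that vertex. This time is close to $t$ only on a set of small measure.

By the first claim and (L2), each $k_t(\{a\}|Z_t)$ is bounded outside a set of small measure. By Lemma \ref{net}(c), with probability $1-o(1)$ the networks given by (D1) neither share a seed nor meet during $[0,t]$. Now apply (D2).
\end{proof}

A \emph{group} is a set $A$ of $K$-simple particles of $Z_t$, possibly together with one probe of speed at most $K$, that is the seed set $S$ of a $k$-network over $J$.

\begin{lemma}\label{tr}
Fix $k$ and $K$.
\begin{enumerate}
\item[(a)] For each $\eta>0$ there is $\eta'>0$ with the following property. If $\mc E$ is a set of pairs $(S,Z)$ of $\mathsf m\otimes P_t$ measure at most $\eta'$, then the expected number of groups with $(S,Z_t\setminus A)\in\mc E$ is at most $\eta\mu+o(\mu)$.
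\item[(b)] Let $h\ge0$ be bounded uniformly in $\e$. The expected sum of $h$ over groups is at most $o(\mu)$ plus the same expectation computed with $Z_t$ replaced by a configuration of law $\Pi_{f_t}$, in which every particle of speed at most $K$ counts as simple.
\end{enumerate}
\end{lemma}

\begin{proof}
A group, together with the backward clusters of its particles, lies in a network of bounded size over $[0,T]$ whose seeds are initial points or probes. By \eqref{cs} and (L2), the groups containing a particle with $k_t>K'$ are rare as $K'\to\infty$.

For each remaining group, join its network over $J$ to the networks (D1) of its particles. The vertices of the former are distinct from those of the latter, because particles do not overlap at time $t$. Suppose that two of the networks (D1) share a seed or meet during $[0,t]$. The union, with that meeting added if necessary, then contains a cycle. By Lemma \ref{net}(a) this happens for $o(\mu)$ groups.

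For all other groups (D2) applies, and $k_t(A|Z_t\setminus A)$ is bounded. We discard a further rare set of groups whose networks have a fast seed. Conservation of energy and \eqref{ass} then bound $\Lambda_t(A|Z_t\setminus A)$ by a constant. Statement (a) follows from \eqref{gnz}.

By (a) and Lemmas \ref{F} and \ref{ins}, we can discard an arbitrarily small multiple of $\mu$ groups and assume that $\Lambda_t$ is the product of the functions $F(a,\cdot)$, $a\in A$. Statement (b) follows from \eqref{gnz}, \eqref{fac} and the bound $\bb EF\le(1+\eta)f_t$.
\end{proof}

\subsection*{A uniform bound on the conditional density}
Divide $J\times\bb T^3$ into $O(\e^{-4})$ cells with sides comparable to $\e$. Fix $n$ and $R$. For a cell $c$, let $\mc C_c$ be the set of configurations $A$ at time $t$, with $|A|\le n$ and speeds at most $R$, that have the following property. For some $(s,x)\in c$, the isolated evolution of $A$ is connected on $[t,s]$ and has a particle within $\e$ of $x$ at time $s$.

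For $F$ as in Lemma \ref{F}, put $F^\eta(z,Z)=F(z,Z)\ind\{z\text{ is $\eta$-regular for }Z\}$.

\begin{lemma}\label{cell}
There is $C_0$, depending only on $G$, with the following property. For all $n,R,F$ and all sufficiently small $\eta$, with probability tending to one,
\begin{equation}\label{Xc}
X_c(Z_0):=\int_{\mc C_c}W(A)\prod_{a\in A}F^\eta(a,Z_0)\de A\le C_0\,\e\qquad\text{for every cell }c .
\end{equation}
\end{lemma}

\begin{proof}
The translations of a given $A$ that belong to $\mc C_c$ have volume at most $C\e^3W(A)$. By Lemma \ref{clu},
\[
\int_{\mc C_c}W(A)\prod_{a\in A}2G(a)\de A\le C_1\e ,
\]
where $C_1$ depends only on $G$. In the same way, the $A\in\mc C_c$ whose lines are not separated as in Lemma \ref{ins} have measure $o(\e)$. Define
\[
X_c^+(Z)=\int_{\mc C_c}W(A)\Big[\prod_{a\in A}F(a,Z)+M_0^n\ind\{\text{some $a\in A$ is not $\eta$-regular}\}\Big]\de A .
\]
By \eqref{fac} and \eqref{irr}, we have $\bb EX_c^+(\bar Z)\le2C_1\e$ for all $c$, provided that $\eta$ and then $\e$ are small.

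Let $\mc A_c$ be the set of configurations with $X_c^+\le8C_1\e$ and at most $L\mu$ $2K$-networks. For large $L$ we have $\Pi_{f_0}(\mc A_c)\ge1/2$. Fix $\kappa>0$. By \eqref{conc} and a union bound over the cells, with probability tending to one $Z_0$ is within distance $\kappa\mu$ of every $\mc A_c$. Moreover, $Z_0$ has at most $L\mu$ $2K$-networks with probability at least $1-C/L$.

On these events, choose $Z'\in\mc A_c$ within distance $\kappa\mu$ of $Z_0$. Let $E$ be the set of lines that are $\eta$-regular for both configurations and have different sets $N_K$. Then
\[
X_c(Z_0)\le X_c^+(Z')+C\int_{\mc C_c}\ind\{A\cap E\ne\emptyset\}\de A .
\]

Pick $(s_0,x_0)\in c$. The set $\mc C_c$ is contained in the set of $A\in\mc C$ with $|A|\le n$ and relative speeds at most $2R$, whose evolution has a particle within $C\e$ of $x_0$ at time $s_0$. This larger set is invariant under the boosts that fix positions at time $s_0$. Its quotient by these boosts has measure at most $C\mu\e^3=C\e$. Along each orbit, each line of $A$ passes through a fixed point at time $s_0$, and its velocity is Lebesgue distributed. Lemma \ref{source} therefore bounds the last integral by $C\sqrt\kappa\,\e$.

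Taking $\kappa$ small gives \eqref{Xc} with $C_0=9C_1$. Since $L$ is arbitrary, the probability tends to one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loc}]
We assume (L1) and (L2) at time $t$. The conditions on $\delta$ below depend only on $G$.

\smallskip
\noindent\emph{Step 1: proof of (L3).}
Call a cluster \emph{large} if it has more than $n$ particles. Follow the clusters on $[t,s]$ as $s$ increases. A particle enters a large cluster in one of two ways. Either two small clusters merge into a set $A$ with $n<|A|\le2n$, or its small cluster $A$ is \emph{captured} by a large one. These sets $A$ partition the large clusters on $J$. Those that contain a particle which is not $K$-simple have rare total weight as $K\to\infty$, so we disregard them.

By Lemma \ref{tr}(b) and Lemma \ref{clu}, the sets of the first kind have expected weight at most $\gamma_n\mu+o(\mu)$, where $\gamma_n\to0$ does not depend on $K$.

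Suppose that $A$ is captured. Up to the capture, $A$ and $Z_t\setminus A$ evolve in isolation. Hence $A\in\mc C_c$, with $R=K$, for a cell $c$ visited by a particle that belongs to a large cluster of the evolution of $Z_t\setminus A$.

We now use Lemmas \ref{F}, \ref{ins} and \ref{cell}, together with \eqref{irr} and Lemma \ref{tr}(a). After discarding an arbitrarily small multiple of $\mu$ sets $A$, we may assume two things. First, $\Lambda_t(A|Z_t\setminus A)$ is the product of the $F^\eta(a,\cdot)$. Second, \eqref{Xc} holds. Both are evaluated at the initial configuration corresponding to $Z_t\setminus A$.

By \eqref{gnz}, the expected weight of the remaining captured sets is at most $C_0\e$ times the expected number of cells visited by the large clusters of $Z_t$. These clusters visit at most $C(1+\delta/\e)g_n$ cells. Therefore
\[
\limsup_{\e\to0}\mu^{-1}\bb Eg_n\le\gamma_n+CC_0\,\delta\limsup_{\e\to0}\mu^{-1}\bb Eg_n .
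\]
The limit superior is finite, since $g_n\le W(Z_0)$. This proves (L3) when $CC_0\delta\le1/2$.

\smallskip
\noindent\emph{Step 2: proof of (L1) at time $t+\delta$.}
A \emph{candidate} is a set of at most $n$ $K$-simple particles that belongs to $\mc C$. A particle is \emph{bad} if its true cluster on $J$ is large or contains a particle that is not $K$-simple. By (L3), the bad particles have arbitrarily small density if $n$, and then $K$, are large.

Let $\tau(S)\in J\cup\{\infty\}$ be the first time at which a particle of $S$ truly collides with a particle outside $S$. Suppose that the candidate $S$ contains no bad particle. Then $\tau(S)$ is the least $s$ with the following property: some candidate $S'$ disjoint from $S$ has $\tau(S')\ge s$, and the isolated evolutions of $S$ and $S'$ first touch at time $s$. Indeed, any such $s$ is at least $\tau(S)$, and the value $\tau(S)$ is attained by the cluster that first hits $S$.

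Deciding whether $\tau(S')\ge s$ involves only earlier contacts. We thus have a recursion along \emph{sequences} $S_0,S_1,\dots$ of candidates, in which consecutive terms are disjoint and touch at strictly decreasing times. If $p$ is not bad, its trajectory on $J$ is its isolated trajectory in any candidate $S_0\ni p$ with $\tau(S_0)=\infty$.

Suppose that a sequence returns to a particle it has already used, and let $S_j$ be the first term that does so. Then $S_{j-1}$ is attached by two different vertices to a connected network disjoint from it, which gives a cycle. So sequences of bounded total size that are not disjoint, or whose network is not a tree, contribute $o(\mu)$ by Lemma \ref{net}(a).

A sequence of total size at least $k$ has an initial segment of total size in $[k,k+n)$. We count the disjoint ones by Lemma \ref{tr}(b). Each link costs at most $\pi\e^2\delta\,W(S_i)W(S_{i+1})$ by \eqref{tube}, so Lemma \ref{clu} gives the tail of a convergent series for small $\delta$. Hence the particles that start a sequence of total size at least $k$ have density tending to zero as $k\to\infty$, uniformly in $n$ and $K$.

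Fix such a $k$. By Lemma \ref{tr}(b), the $K$-simple particles form at most $C_k\mu+o(\mu)$ $2k$-networks over $J$ in mean, with $C_k$ independent of $K$. By \eqref{cs}, for large $n$ and $K$, few sequences of total size below $k$ contain a bad particle.

For all remaining particles $p$, the recursion terminates and gives the true trajectory on $J$. It uses only the trajectories on $[0,t]$ of the particles in these sequences and in their backward clusters. All of these lie in $N_{K'}(p;Z_0)$, taken over $[0,t+\delta]$, for a fixed $K'$. We finally predict those trajectories by a rule from (L1) at time $t$. By \eqref{cs}, the rule can be chosen so accurate that few $p$ are affected by its errors. This gives the required local rule.

\smallskip
\noindent\emph{Step 3: proof of (L2) at time $t+\delta$.}
Let $z$ be a probe or a particle at time $t+\delta$. Only $o(\mu)$ probes overlap a particle at that time, and we ignore them. For a probe put $S_0=\emptyset$ and $U_0=\{z\}$. For a particle, let $S_0$ be its cluster on $J$ and put $U_0=S_0\setminus\{z\}$.

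Evolve $U_{j-1}$ backward in isolation from time $t+\delta$. If it touches the true trajectory of a new cluster during $J$, call the first such cluster $S_j$ and put $U_j=U_{j-1}\cup S_j$. The successive contact times decrease. Call a cluster \emph{$K$-good} if it has at most $K$ particles, all of them $K$-simple.

We claim that, for each fixed $m$, the $z$ for which one of $S_0,\dots,S_m$ exists and is not $K$-good are rare. For $m=0$ this follows from (L2) and (L3). Suppose that $S_0,\dots,S_{m-1}$ are $K$-good, and let $A$ be their union at time $t$. Together with the probe, if there is one, $A$ is a group. By Lemmas \ref{ins} and \ref{tr}(a), we may assume $k_t(A|Z^\circ)\le K_1$, where $Z^\circ=Z_t\setminus A$.

Now $S_m$ is a cluster of $Z^\circ$. If it is $K'$-good for $Z^\circ$, then it is $(K'+K_1)$-good for $Z_t$. Under $\mathsf m\otimes P_t$ the group is independent of $Z^\circ$, and its law is translation invariant. By \eqref{tube}, the measure of the event that $U_{m-1}$ touches a cluster of $Z^\circ$ which is not $K'$-good is at most $C\mu^{-1}$ times the expected weight of such clusters. This is small for large $K'$, and Lemma \ref{tr}(a) proves the claim.

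Next we count the $z$ for which $m$ steps occur, all with $K$-good clusters. Let $W$ be the total weight involved. We apply Lemma \ref{tr}(b) and integrate over the translations of $S_1,\dots,S_m$. The ordered contacts give a factor at most
\[
\frac{(\pi\e^2\delta W)^m}{m!}\prod_{j=1}^mW(S_j)\le(C\e^2\delta)^me^{\theta W/2}\prod_{j=1}^mW(S_j).
\]
By Lemma \ref{clu}, the expected number of such $z$ is at most $C\mu(C\delta)^m+o(\mu)$, with $C$ independent of $K$. Take $\delta$ small, then $m$ large, then $K$ large. For all but an arbitrarily small multiple of $\mu$ points $z$, the procedure then stops before step $m$ and involves only $K$-good clusters.

For such $z$, let $A$ be the union of these clusters at time $t$, and let $A'$ be the backward evolution to time $t$ of the last set $U_j$. At time $t$ the true and the modified configurations are $Z^\circ\cup A$ and $Z^\circ\cup A'$, with $Z^\circ=Z_t\setminus A$. Both $A$ and $A'$ consist of lines of the network of a group. By Lemmas \ref{ins} and \ref{tr}(a), the quantities $k_t(A|Z^\circ)$ and $k_t(A'|Z^\circ)$ are bounded outside a rare set. The number of counted collisions during $J$ is bounded as well. Now (D3) gives (L2) at time $t+\delta$.

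Every time in $[0,T]$ is reached in finitely many steps.
\end{proof}

\section{Convergence of the entropy}

Proposition \ref{loc} makes the lemmas of Section 4 available at every time. We first show that $P_t^\sigma$ is close to a Poisson law in transport distance. The interpolation used below is a standard form of Stein's method, see \cite{DV}.

\begin{lemma}\label{stein}
If $\sigma\to0$ and $\sigma/\e\to\infty$, then $|\bb E\phi(Y)-\Pi_{f_t}(\phi)|=o(\mu)$, uniformly over Lipschitz $\phi$.
\end{lemma}

\begin{proof}
Let the superscript $\sigma$ denote the average in $x$ over cubes, and write $\lambda(z)=\lambda_t(z|Z_t)$. We first prove that
\begin{equation}\label{lln}
\int\bb E|\lambda^\sigma-f_t|\de z\to0 .
\end{equation}
Fix $\eta>0$. Apply \eqref{gnz} and Lemma \ref{tr}(a) to single particles. This shows that $F$ in Lemma \ref{F} can be chosen so that $\int\bb E[\lambda\ind\{\lambda=F\}]\de z\ge1-\eta$ for small $\e$. We also have $\int\bb E\lambda\le1$ and $\bb EF(\cdot,\bar Z)\le(1+\eta)f_t$. Hence
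\[
\int\bb E|\lambda-F(z,\bar Z)|\de z+\int|\bb EF(z,\bar Z)-f_t|\de z\le C\eta+o(1).
\]
Two lines with the same velocity keep a constant distance. For all but a fraction $o(1)$ of the pairs of positions in a cube, this distance exceeds $\sqrt{\e\sigma}\gg\e$. By \eqref{fac}, the variance of $F^\sigma(z,\bar Z)$ tends to zero uniformly. Since $f_t^\sigma\to f_t$ in $L^1$, this proves \eqref{lln}.

For $s\in[0,1]$, keep each point of $Y$ with probability $s$, and add an independent Poisson process of intensity $(1-s)\mu f_t$. Let $\psi(s)$ be the expectation of $\phi$ on the result. Let $h_s(y,Y)$ be the mean increment of $\phi$, given $Y$, when a further point $y$ is added. Then $|h_s|\le1$, and \eqref{gnz} gives
\begin{align*}
\psi'(s)&=\bb E\sum_{y\in Y}h_s(y,Y\setminus\{y\})-\mu\int f_t(y)\,\bb Eh_s(y,Y)\de y\\
&=\mu\int\bb E\big[(\lambda^\sigma-f_t)(y)\,h_s(y,Y)\big]\de y .
\end{align*}
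We conclude by \eqref{lln}.
\end{proof}

Transport distance does not control entropy, because a few particles could carry an extensive amount of information. The next lemma rules this out.

\begin{lemma}\label{nc}
For all $a,\eta>0$ there is $\kappa>0$ with the following property. Let $(\mc E_V)$ be a jointly measurable family of sets of configurations such that
\[
\int_{\mc E_V}\prod_{b\in B}f_t(b)\de B\le e^{-a\mu}\qquad\text{for every }V .
\]
Then, for small $\e$, the probability that $Y$ splits as $V\cup B$ with $|B|\le\kappa\mu$ and $B\in\mc E_V$ is at most $\eta$.
\end{lemma}

\begin{proof}
Divide $[0,t]$ into intervals $J_1,\dots,J_L$ of length at most $\delta_0$. Given a set of particles $B_{L+1}=B$, let $B_l$ be the union of the clusters on $J_l$ that meet $B_{l+1}$. For every $n$ we have $|B_l|\le n|B_{l+1}|+g_n$, where $g_n$ refers to $J_l$. Fix $\gamma\in(0,1)$. By (L3), we can choose $\kappa$ so that, with probability at least $1-\eta/2$, every $B$ with $|B|\le\kappa\mu$ has $W(B_1)\le\gamma\mu$ at time $0$.

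We sum over $B_1\subset Z_0$ and over the nested subsets $B_l$, and we apply \eqref{gnz} at time $0$. The intensity is at most $C^{\gamma\mu}$. Fix the initial complement of $B_1$. During $J_l$, the set $B_l$ and its complement both evolve in isolation. Let $R_l$ be the state of $B_l\setminus B_{l+1}$ at the end of $J_l$.

By Liouville's theorem, we can use $R_1,\dots,R_L$ and the final state of $B$ as integration variables. Their total weight is at most $\gamma\mu$. The set $V$ depends only on the fixed complement, on the $R_l$, and on its own relocation within the cubes. The relocation of $B$ preserves $\de B$ and $W$. The remaining probability is therefore at most
\[
C^{\gamma\mu}\Big(\int\ind\{W(R)\le\gamma\mu\}\de R\Big)^L\sup_V\int_{\mc E_V}\ind\{W(B)\le\gamma\mu\}\de B .
\]
With $b=\log(1/\gamma)$, the first integral is at most
\[
e^{b\gamma\mu}\int e^{-bW(R)}\de R\le e^{C(1+b)\gamma\mu}
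\]
for small $\gamma$. By the Gaussian lower bound on $f_t$, the last integral is at most $e^{C\gamma\mu-a\mu}$. For small $\gamma$ the product tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\rho=\de P_t^\sigma/\de\Pi_{f_t}$. Fix $a>0$ and put $\mc E=\{\rho>e^{a\mu}\}$, so that $\Pi_{f_t}(\mc E)\le e^{-a\mu}$. We show that $\bb P(Y\in\mc E)\to0$ by a blowing-up argument, in the spirit of \cite{Ma}. For small $\kappa$ define
\[
q(V)=\int_{|B|\le\kappa\mu}\ind_{\mc E}(V\cup B)\prod_{b\in B}f_t(b)\de B .
\]
Let $\mc A$ be the set of $Y'$ such that $q(V)\le e^{-a\mu/2}$ for all $V\subset Y'$ with $|Y'\setminus V|\le\kappa\mu$. We use Markov's inequality, the Mecke formula twice, and H\"older's inequality:
\begin{align*}
\Pi_{f_t}(\mc A^c)&\le e^{a\mu/2}\sum_{j\le\kappa\mu}\frac{\mu^j}{j!}\ \Pi_{f_t}\big(\ind_{\mc E}\,\#\{B\subset Y':|B|\le\kappa\mu\}\big)\\
&\le e^{a\mu/2}\,\kappa^{-2\kappa\mu}e^{\kappa\mu}\,\Pi_{f_t}\big(\ind_{\mc E}(1+\kappa)^{|Y'|}\big)
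\le e^{-a\mu/4}\,\kappa^{-2\kappa\mu}e^{C\kappa\mu}.
\end{align*}
For small $\kappa$ this tends to zero.

By \eqref{conc} and Lemma \ref{stein}, applied to the distance from $\mc A$, with probability tending to one $Y$ is within $\kappa\mu$ of some $Y'\in\mc A$. Put $V=Y\cap Y'$ and $B=Y\setminus V$. Then $|B|\le\kappa\mu$ and $q(V)\le e^{-a\mu/2}$. We apply Lemma \ref{nc} with $a/2$ in place of $a$. We take $\mc E_V=\{B:|B|\le\kappa\mu,\ V\cup B\in\mc E\}$ when $q(V)\le e^{-a\mu/2}$, and $\mc E_V=\emptyset$ otherwise. Since $\eta$ in that lemma is arbitrary, $\bb P(Y\in\mc E)\to0$.

The product of $G$ over the particles is conserved by the dynamics and by the relocation. Together with the lower bound on $f_t$, this gives $\log\rho(Y)\le\mu+CW(Y)$ for small $\e$. Since $\bb EW(Y)^2=O(\mu^2)$,
\[
\Ent(P_t^\sigma|\Pi_{f_t})=\bb E\log\rho(Y)\le a\mu+o(\mu).
\]
This is the first claim, because $a$ is arbitrary. Next,
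\begin{equation}\label{chg}
\Ent(P_t^\sigma|\Pi_M)=\Ent(P_t^\sigma|\Pi_{f_t})+\mu\int(f^\e_t)^\sigma\log\frac{f_t}M\de z .
\end{equation}
The integral converges to $\Ent(f_t|M)$ by the weighted form of \eqref{dhm}. In the same way $\mu^{-1}\Ent(P_0|\Pi_M)\to\Ent(f_0|M)$. The last claim follows from \eqref{bal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\sigma\le C_1\e$ and put $R=2+4C_1$. With $f=f_t$, set
\[
\Gamma(x,v,v_*)=\int_{S^2}((v-v_*)\cdot\nu)_+(f'f_*'-ff_*)\de\nu .
\]
This function has integral zero, and it is not identically zero because $D(f_t)>0$. Hence there is a continuous $\chi(x,v,v_*)\in[0,1]$, symmetric in the velocities and compactly supported in $\{v\ne v_*\}$, with $\int\chi\Gamma=-c<0$.

Let $\delta$ be small and put $J=[t-\delta,t]$. Given two points at time $t$, suppose that their lines have a closest approach during $J$ at distance at most $R\e$. In that case set $\psi=\chi(x,v,v_*)$, where $x$ is the midpoint at the closest approach. Otherwise set $\psi=0$. Let $\phi(Y)$ be the largest sum of $\psi$ over families of disjoint pairs in $Y$. Then $\phi$ is Lipschitz.

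Below, $o(1)$ refers to $\e\to0$ followed by $\delta\to0$. We use that $f$ is bounded, and continuous in $L^1$ in time and under translations. Put $I=\pi R^2\int\chi\,|v-v_*|ff_*$. Under $\Pi_{f_t}$, the pairs with $\psi>0$ that share a point with another such pair contribute $O(\delta^2\mu)$. Therefore
\[
\Pi_{f_t}(\phi)\ge\tfrac12\delta\mu\,(I-o(1)).
\]

Let $\bar\psi$ be the average of $\psi$ over the relocation of the two points. Then $\bb E\phi(Y)$ is at most the expected sum of $\bar\psi$ over pairs of particles in $K$-good clusters on $J$, plus a rare quantity. We bound this sum by Lemma \ref{tr}(b) at time $t-\delta$.

By Lemma \ref{clu} and the argument for \eqref{tube}, the pairs whose clusters contain at least three particles in total contribute $O(\delta^2\mu)$. Pairs of isolated particles have lines that do not meet during $J$, and they carry the density $ff_*$ to leading order. The remaining pairs have collided once with each other. Their lines meet during $J$, and by Liouville's theorem they carry the density $f'f_*'$ to leading order. For these pairs $\bar\psi=\chi+o(1)$, apart from contacts within $O(\e)$ of the end points of $J$, by the choice of $R$. Letting $K\to\infty$, we obtain
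\[
\bb E\phi(Y)\le\tfrac12\delta\mu\Big(I+\int\chi\Gamma+o(1)\Big).
\]

So for a fixed small $\delta$, and all small $\e$, we have $\Pi_{f_t}(\phi)-\bb E\phi(Y)\ge c\delta\mu/4$. The entropy inequality and \eqref{conc} give, for $0<s\le1$,
\[
\Ent(P_t^\sigma|\Pi_{f_t})\ge s\,c\delta\mu/4-Cs^2\mu .
\]
For small $s$ this is a positive multiple of $\mu$.
\end{proof}

\end{document}
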